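\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pn}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ms}{\mu^\star}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\bar{Y}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\ut}{\underline{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal rates for the approximation of the QSD]{Exact and optimal rates for the approximation of the QSD of diffusion processes with a decreasing time step Euler scheme}
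\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panloup and Reygner proved that the occupation measure of a decreasing step Euler scheme, restarted from its past at each exit from a bounded domain, converges to the quasistationary distribution (QSD) of the diffusion. Under their assumptions on the domain and the coefficients, we show that every vanishing, nonsummable step sequence is admissible. For polynomial steps and bounded measurable test functions, we compute the leading term of the error, including the discretization bias. The best error after $n$ steps has order $n^{-1/4}$ when the spectral gap is large, and is larger when the gap is small. We then give a redistribution measure with short memory for which a central limit theorem holds at rate $n^{-1/4}$, whatever the gap.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

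\subsection{Motivation}
Consider the diffusion
\[
\dd Y_t=b(Y_t)\dd t+\sigma(Y_t)\dd B_t
\]
in $\R^d$, with generator $L$, and let $\tau$ be its exit time from a set $D$. The following assumptions, which are those of \cite{PR}, are in force everywhere.
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$]
\item $D$ is nonempty, bounded, open and connected, with a $\mathcal C^2$ boundary.
\item $b$ and $\sigma$ are bounded and Lipschitz continuous, and $a=\sigma\sigma^\top$ is uniformly elliptic.
\end{enumerate}
There is then a unique probability measure $\ms$ on $D$, the \emph{quasistationary distribution}, and a unique \emph{rate of survival} $\lambda>0$, such that $\PP_{\ms}(Y_t\in\cdot\,,\tau>t)=e^{-\lambda t}\ms$ for all $t\ge0$.

One way to compute $\ms$ is to restart the process from its own occupation measure each time it is killed. This idea goes back to Aldous, Flannery and Palacios \cite{AFP}. It was justified on compact spaces in \cite{BCP}, and for diffusions killed at the boundary by Bena\"im, Champagnat and Villemonais \cite{BCV}. Panloup and Reygner \cite{PR} replaced the diffusion by an Euler scheme with decreasing step, and proved that the resulting implementable algorithm converges almost surely. Their result comes with no rate, so it gives no guidance on the choice of the steps or of the restart rule.

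For invariant distributions of ergodic diffusions, Lamberton and Pag\`es \cite{LP} showed that the best rate after $n$ decreasing steps is $n^{-1/3}$. We answer the same question for the QSD.

\subsection{The numerical scheme and its convergence}
Let $(\gamma_n)_{n\ge1}$ be positive steps, $\Gamma_n=\gamma_1+\dots+\gamma_n$, and let $(G_n)$ be independent standard Gaussian vectors. Starting from $X_0=x_0\in D$, set
\[
\hat X_{n+1}=X_n+\gamma_{n+1}b(X_n)+\sqrt{\gamma_{n+1}}\,\sigma(X_n)G_{n+1}.
\]
If $\hat X_{n+1}\in D$, then $X_{n+1}=\hat X_{n+1}$. Otherwise a \emph{restart} occurs: $X_{n+1}$ is drawn, with fresh randomness, from a probability measure $\pn_{n+1}$ on $D$ which is a measurable function of $X_0,\dots,X_n$. With $N_n$ the number of restarts up to index $n$, the estimators are
\[
\mu_n=\frac1{\Gamma_n}\sum_{k=0}^{n-1}\gamma_{k+1}\delta_{X_k},\qquad \lambda_n=\frac{N_n}{\Gamma_n}.
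\]
The basic choice of \emph{redistribution measure} is $\pn_n=\mu_n$. We use two further assumptions.
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$,start=3]
\item $\gamma_n\to0$ and $\Gamma_n\to+\infty$.
\item For each Lipschitz function $f$ on $D$, $\pn_n(f)-\mu_n(f)\to0$ almost surely.
\end{enumerate}

\begin{theo}[Convergence for arbitrary steps]\label{T1}
Under $\mathbf{(H_3)}$ and $\mathbf{(H_4)}$, for each bounded measurable $f$ on $D$, we have $\mu_n(f)\to\ms(f)$ and $\lambda_n\to\lambda$ almost surely.
\end{theo}

The main theorem of \cite{PR} requires in addition that $\sum\gamma_n^p<\infty$ for some $p>1$ and, for discontinuous $f$, that $\sup_n\gamma_n/\gamma_{n+1}<\infty$.

\subsection{Rate of convergence}
To treat both estimators together, we add a point $\dagger$ to $D$. Let $\mathcal B$ be the space of bounded measurable complex functions on $D\cup\{\dagger\}$, with the sup norm $\|\cdot\|$. Functions on $D$ are extended by $0$. Set
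\[
\hat\mu_n=\mu_n+\lambda_n\delta_\dagger,\qquad\hat\mu^\star=\ms+\lambda\delta_\dagger .
\]
We call $f\in\mathcal B$ \emph{centered} if $\hat\mu^\star(f)=0$, and we then write $\Err_n(f)=\hat\mu_n(f)$. Thus
\[
\Err_n\big(g-\ms(g)\one_D\big)=\mu_n(g)-\ms(g),\qquad \Err_n(\one_\dagger-\lambda\one_D)=\lambda_n-\lambda .
\]

Define
\[
Af(x)=\E_x\int_0^\tau f(Y_t)\dd t\quad(x\in D),\qquad Kf=\lambda\big(Af+f(\dagger)\big)\one_D .
\]
The operator $K$ is compact on $\mathcal B$, and $\hat\mu^\star K=\hat\mu^\star$ (see \S\ref{s:prelim}). Its nonzero eigenvalues are the ratios $\lambda/\lambda'$, where $\lambda'$ is a Dirichlet eigenvalue of $-L$. On centered functions it has spectral radius less than $1$. We set
\[
\alpha^\star=0\vee\sup_{\lambda'\ne\lambda}\Re\frac{\lambda}{\lambda'}<1,\qquad
\alpha(f)=\limsup_{u\to+\infty}\frac1u\log\|e^{uK}f\|,
\]
so that $\alpha(f)\le\alpha^\star$ for centered $f$. If $\alpha(f)>0$, the Jordan decomposition gives
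\begin{equation}\label{jordan}
e^{uK}f=u^m\sum_{z\in Z}e^{uz}\varphi_z+O\big(u^{m-1}e^{\alpha(f)u}\big),\qquad u\to+\infty .
\end{equation}
Here $m\ge0$ is an integer, $Z$ is a finite nonempty subset of $\{\Re z=\alpha(f)\}$, and $K\varphi_z=z\varphi_z\ne0$. We put $\varphi_z=0$ for $z\notin Z$.

The variance and the bias are expressed through
\[
\Sigma(f)=\lambda\operatorname{Var}_{\ms}\Big(\int_0^\tau f(Y_t)\dd t\Big),\qquad
\bb(f)=\lambda\beta\,\E_{\ms}\big[\big(|\sigma^\top\mathbf n|\,\partial_{\mathbf n}Af\big)(Y_\tau)\big],
\]
where $\mathbf n$ is the inward unit normal and $\beta=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$. For a complex variable, $\operatorname{Var}\xi=\E|\xi-\E\xi|^2$. We consider steps such that
\begin{equation}\label{steps}
\gamma_n\sim\gamma n^{-\rho},\quad\gamma>0,\quad\rho\in(0,1],\qquad\text{and set}\quad
\vartheta=\frac{\rho}{2(1-\rho)},\quad\nu=\max\Big(\frac12,1-\vartheta\Big).
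\end{equation}
For $\rho<1$, $\sqrt{\gamma_n}$ has order $\Gamma_n^{-\vartheta}$. For $\rho=1$, we read $\vartheta=+\infty$. Let $\mathcal W_1$ be the Wasserstein distance, and let $\Rightarrow$ denote convergence in law.

\begin{theo}[Leading term of the error]\label{T2}
Assume \eqref{steps}, and that $\mathcal W_1(\pn_n,\mu_n)=O(\Gamma_n^{\nu-1-\eps'})$ almost surely for some $\eps'>0$. Let $f\in\mathcal B$ be real and centered, and let $\alpha=\alpha(f)$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha<\nu$, then
\begin{equation}\label{limits}
\begin{cases}
\sqrt{\Gamma_n}\,\Err_n(f)\Rightarrow\Nor(0,\mathsf v)&\text{if }\rho>1/2,\\
\sqrt{\Gamma_n}\,\Err_n(f)\Rightarrow\Nor(\sqrt2\gamma\mathsf B,\mathsf v)&\text{if }\rho=1/2,\\
\Err_n(f)/\sqrt{\gamma_n}\to\mathsf B\quad\text{almost surely}&\text{if }\rho<1/2,
\end{cases}
\end{equation}
where
\[
\mathsf v=\int_0^\infty e^{-u}\,\Sigma(e^{uK}f)\dd u,\qquad
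\mathsf B=\int_0^\infty e^{-\nu u}\,\bb(e^{uK}f)\dd u .
\]
Moreover $\mathsf v>0$ unless $f=0$ almost everywhere in $D$.
\item If $\alpha=\nu$, then
\begin{align*}
\frac{\sqrt{\Gamma_n}\,\Err_n(f)}{(\log\Gamma_n)^{m+1/2}}&\Rightarrow\Nor\Big(0,\sum_{z\in Z}\frac{\Sigma(\varphi_z)}{2m+1}\Big)&&\text{if }\rho>1/2,\\
\frac{\Err_n(f)}{\sqrt{\gamma_n}(\log\Gamma_n)^{m+1}}&\to\frac{\bb(\varphi_\nu)}{m+1}\quad\text{in probability}&&\text{if }\rho\le1/2.
\end{align*}
\item If $\alpha>\nu$, there are random variables $W_z$ such that, almost surely,
\[
\frac{\Gamma_n^{1-\alpha}}{(\log\Gamma_n)^m}\Err_n(f)-\sum_{z\in Z}W_z\Gamma_n^{i\Im z}\to0 .
\]
When $\pn_n=\mu_n$, each $W_z$ is nonzero with positive probability.
\end{enumerate}
\end{theo}

The condition on $\pn_n$ holds for $\pn_n=\mu_n$. It also holds for the quantized measures proposed in \cite[\S1.5]{PR}, if their cells have diameter $O(\Gamma_n^{\nu-1-\eps'})$.

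\subsection{Practical implementation: optimal steps and redistribution}
We now measure the error against the number $n$ of steps. Let $\kappa=\min(1/2,1-\alpha^\star)$.

\begin{theo}[Optimal rate for $\pn_n=\mu_n$]\label{T3}
Let $\pn_n=\mu_n$.
\begin{enumerate}[label=(\roman*)]
\item Assume \eqref{steps} with $\rho<1$, and let $e(\rho)=\min\{\rho/2,(1-\rho)\kappa\}$. For every centered $f$ and $\eps>0$, $\Err_n(f)=O(n^{-e(\rho)+\eps})$ almost surely. For some centered $f$, bounded and continuous on $D$ and zero at $\dagger$, $n^{e(\rho)}\Err_n(f)$ does not tend to $0$ in probability.
\item There are $f_1,f_2\in\mathcal C(\bar D)$ such that, for every nonincreasing step sequence satisfying $\mathbf{(H_3)}$,
\[
\limsup_{n\to+\infty}\,n^{1/4}\Big(|\lambda_n-\lambda|+\sum_{i=1}^2|\mu_n(f_i)-\ms(f_i)|\Big)=+\infty\quad\text{almost surely.}
\]
\end{enumerate}
\end{theo}

The best exponent in (i) is $\kappa/(1+2\kappa)$, reached at $\rho=2\kappa/(1+2\kappa)$. It equals $1/4$ exactly when $\alpha^\star\le1/2$. For Brownian motion, the ratio of the second Dirichlet eigenvalue to the first is at most $1+4/d$ \cite{Th}. The best exponent is then at most $4/(d+12)$ in every domain, so it deteriorates with the dimension.

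This loss can be avoided by discarding almost all of the past in the redistribution. Let $\mathcal I_m=\{k:m^3\le\Gamma_k<(m+1)^3\}$, and define
\begin{equation}\label{block}
\varpi_m=\frac{\sum_{k\in\mathcal I_m}\gamma_{k+1}\delta_{X_k}}{\sum_{k\in\mathcal I_m}\gamma_{k+1}},\qquad
\pn_n=\varpi_{m-1}\quad\text{for }n\in\mathcal I_m,
\end{equation}
with $\varpi_m=\delta_{x_0}$ when $\mathcal I_m$ is empty. The estimators $\mu_n$ and $\lambda_n$ are unchanged.

\begin{theo}[Rate $n^{-1/4}$ without spectral condition]\label{T4}
Assume \eqref{steps} with $\rho<1$, and let $\pn_n$ be given by \eqref{block}. Then $\mathbf{(H_4)}$ holds. For every real centered $f\in\mathcal B$, \eqref{limits} holds with $\mathsf v=\Sigma(g)$ and $\mathsf B=\bb(g)/\nu$, where $g=\sum_{i\ge0}K^if$. In particular, if $\gamma_n\sim\gamma/\sqrt n$,
\[
n^{1/4}\Err_n(f)\Rightarrow\Nor\Big(2\sqrt\gamma\,\bb(g),\frac{\Sigma(g)}{2\gamma}\Big).
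\]
\end{theo}

This rule needs no knowledge of the spectrum. With $\rho=1/2$, it stores $O(n^{5/6})$ points instead of $n$.

\begin{rk}
When $\rho\le1/2$, the limiting constants in Theorem~\ref{T2}(i) and (ii) may vanish for a particular $f$, and we do not compute the next term. In (iii), we do not prove that $W_z\neq0$ almost surely.
\end{rk}

Let us comment on the proofs and on the origin of the ideas.

\medskip
$\rhd$ \emph{Discretization.} We expand, to first order, the mean occupation measure of one excursion of the scheme. For a constant step and data of class $\mathcal C^{1+\theta}$, such an expansion, with the constant $\beta$, is due to Gobet and Menozzi \cite{GM}. We follow their reduction to the overshoot at the boundary, but we need variable steps, Lipschitz coefficients and measurable $f$. For this we use Sobolev regularity and a parametrix argument in the manner of \cite{LM}.

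\medskip
$\rhd$ \emph{Long time analysis.} At restart times, the unnormalized occupation measure is a perturbed P\'olya urn, as in \cite{AFP}. We use its linear structure in place of the ODE method of \cite{BCV,PR}. The three spectral regimes with threshold $1/2$ are classical for finite urns \cite{AK,J}; see \cite{JMV} for balanced urns with infinitely many colours. Here the bias moves the threshold to $\nu$.

\medskip
$\rhd$ \emph{Acceleration.} For QSDs of finite Markov chains, central limit theorems are proved in \cite{BC,BGZ}. Blanchet, Glynn and Zheng \cite{BGZ} also observed the slow regime, and removed it by Polyak--Ruppert averaging. Theorem~\ref{T4} uses the same principle, applied to a Monte Carlo power iteration (see \cite{CDHK} for such iterations).

\subsection{Organization of the article and notation}
Section~\ref{s:tight} shows that the scheme does not concentrate at the boundary. Section~\ref{s:A} discretizes $A$. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{s:T1} and~\ref{s:T2}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{s:T34}.

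The positive constants $c,C$ may change from line to line. In almost sure estimates, they and the constants in $O(\cdot)$ may be random. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. For a measure $S$, $\|S\|$ is its total variation and $SK$ is the measure $f\mapsto S(Kf)$. We set $t^K=e^{K\log t}$ and $Q_s\phi(y)=\E\,\phi(y+sb(y)+\sqrt s\sigma(y)G_1)$.

\section{Tightness}\label{s:tight}

\subsection{Preliminary material}\label{s:prelim}
We use four known facts.

\smallskip
(F1) For $f\in\mathcal B$, $Af$ is the restriction to $D$ of a function $w\in W^{2,6d}(\R^d)$, supported in a fixed ball, such that $w=0$ on $\partial D$, $Lw=-f$ a.e.\ in $D$, and $\|w\|_{W^{2,6d}}\le C\|f\|$. This follows from \cite[Theorems 7.25 and 9.15, Lemma 9.17]{GT} and the It\^o--Krylov formula. By Sobolev embedding, $\|w\|_{\mathcal C^{1,1/2}}\le C\|f\|$. Hence $A$ and $K$ are compact.

\smallskip
(F2) There are a continuous function $h>0$ on $D$ and $\varrho<1$ such that $\lambda Ah=h$, $\ms(h)=1$ and $\|(\lambda A)^if-\ms(f)h\|\le C\varrho^i\|f\|$ for $i\ge1$ \cite[Proposition 3.1 and Remark 2]{BCV}. Also, $\ms=\lambda\ms A$ has full support. Thus $Kh=h$, and $\|K^if\|\le C\varrho^i\|f\|$ for centered $f$.

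\smallskip
(F3) There is a $\mathcal C^2$ function $\psi$ on $\R^d$, bounded with its derivatives, such that $D=\{\psi>0\}$ and $\psi$ is the signed distance to $\partial D$ on a strip $\{|\psi|\le r_0\}$ \cite[Lemma 14.16]{GT}. On this strip $|\nabla\psi|=1$.

\smallskip
(F4) The time $\tau$, and the first grid time at which an Euler scheme with bounded steps lies outside $D$, have tails bounded by $Ce^{-ct}$. The constants depend on the steps only through an upper bound, and not on the starting point \cite[Supplementary material, ``Tails of hitting times'']{PR}.

\subsection{A one-step inequality}
Fix $F\in\mathcal C^3_b(\R)$ with $F(v)=e^{-v}$ for $v\ge-1$, and set $F_r=F(\psi/r)$.

\begin{lem}[Convexity near the boundary]\label{L:one}
There is $R\ge1$ such that, if $R\sqrt s\le r\le1/R$, then
\[
Q_sF_r-F_r\ge s\big(c\,r^{-2}e^{-\psi/r}-C\big)\quad\text{on }D.
\]
\end{lem}
\begin{proof}
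Let $\Delta$ be the increment of $\psi$ over one Euler step of length $s$ from $y\in D$. Then $|\Delta|\le C\sqrt s(1+|G_1|)$, $\E\Delta=O(s)$ and $\E\Delta^2=s|\sigma^\top\nabla\psi(y)|^2+O(s^{3/2})$. For $v\ge0$ we have $|F'''(v+v')|\le Ce^{-v+|v'|}$. Taylor's formula therefore gives
\[
Q_sF_r-F_r=s\,r^{-2}e^{-\psi/r}\Big(\tfrac12|\sigma^\top\nabla\psi|^2+O\big(r+\sqrt s/r\big)\Big).
\]
For large $R$, the bracket is at least $c$ on $\{\psi\le r_0\}$. On $\{\psi>r_0\}$, both the bracket and $r^{-2}e^{-\psi/r}$ are bounded.
\end{proof}

The next estimate is the only form of tightness that we need. Let $\mathcal F_n$ be the history of the scheme up to index $n$.

\begin{prop}[Mass away from the boundary]\label{P:tight}
Assume $\mathbf{(H_3)}$. There are $n_0,c,C$ such that, for any redistribution measures, any $n\ge n_0$ and any $x\ge0$,
\[
\PP\Big(\exists n'>n:\ \sum_{k=n}^{n'-1}\gamma_{k+1}\big(h(X_k)-c\big)<-x\ \Big|\ \mathcal F_n\Big)\le Ce^{-cx}.
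\]
In particular, $\liminf_n\mu_n(h)\ge c$ almost surely.
\end{prop}
\begin{proof}
Let $\Phi=\|F'\|_\infty\psi+rF_r$. It is a nondecreasing function of $\psi$, so $\Phi(X_{k+1})\ge\Phi(\hat X_{k+1})$. By Lemma~\ref{L:one}, $Q_s\Phi-\Phi\ge s(cr^{-1}e^{-\psi/r}-C)$ on $D$, with $c,C$ independent of $r$. Fix $r$ so small that the bracket is at least $2$ on $\{\psi\le r\}$. Since $h$ is bounded below on $\{\psi\ge r\}$, we get $Q_s\Phi-\Phi\ge s(2-C_1h)$ on $D$ for all small $s$. Hence, for $n'>n\ge n_0$,
\[
2\|\Phi\|_\infty\ge\sum_{k=n}^{n'-1}\gamma_{k+1}\big(2-C_1h(X_k)\big)+M_{n'}-M_n,
\]
where $M$ is the martingale with increments $\Phi(\hat X_{k+1})-Q_{\gamma_{k+1}}\Phi(X_k)$.

Each increment is a centered $C\sqrt{\gamma_{k+1}}$-Lipschitz function of $G_{k+1}$. By Gaussian concentration, $\exp(-t(M_k+\Gamma_k))$ is a supermartingale for a small $t>0$. The maximal inequality then shows that $M_{n'}-M_n\ge-(\Gamma_{n'}-\Gamma_n)-x$ for all $n'$, outside an event of conditional probability at most $e^{-tx}$. The result follows.
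\end{proof}

\section{Discretization of the operator $A$}\label{s:A}

Let $(\eta_k)_{k\ge1}$ be positive steps, bounded by a fixed constant, with $t_k=\eta_1+\dots+\eta_k\to+\infty$. Set $\omega=\sup_k\sqrt{\eta_k}$, and $\ut=t_k$ for $t\in[t_k,t_{k+1})$. Let $\bY$ be the continuous-time Euler scheme on this grid, without restarts, and let $\bt$ be the first grid time at which $\bY\notin D$. Define
\[
\bar Af(x)=\E_x\int_0^{\bt}f(\bY_{\ut})\dd t .
\]
A family of step sequences is called \emph{flat} if, along the family, $\omega\to0$ and $\min\{\eta_{k+1}:t_k\le T\}/\omega^2\to1$ for every $T$.

\begin{prop}[Expansion of $\bar Af$]\label{P:A}
Let $f\in\mathcal B$.
\begin{enumerate}[label=(\roman*)]
\item For every step sequence, $\sup_D|\bar Af-Af|\le C\omega\|f\|$.
\item Along a flat family, locally uniformly in $x\in D$,
\[
\omega^{-1}(\bar Af-Af)(x)\to\beta\,\E_x\big[\big(|\sigma^\top\mathbf n|\,\partial_{\mathbf n}Af\big)(Y_\tau)\big].
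\]
The limit is a continuous function of $x$.
\end{enumerate}
\end{prop}

\subsection{Interior estimates}

\begin{lem}[Density estimates for arbitrary steps]\label{L:dens}
For $x\in\R^d$, $0<t\le T$ and $\phi\in L^{2d}$,
\[
\E_x|\phi(\bY_t)|\le C_Tt^{-1/4}\|\phi\|_{2d},\qquad
\big|\E_x[\phi(\bY_t)-\phi(\bY_{\ut})]\big|\le C_T\,\omega\,\ut^{-3/4}\|\phi\|_{2d},
\]
the second bound being for $\ut>0$.
\end{lem}
\begin{proof}
Let $\mathsf G(V,\cdot)$ be the centered Gaussian density with covariance $V$. Set $\mathsf g_v=\mathsf G(C_1vI,\cdot)$, with $C_1$ large. For $0<\eta\le v\le T$, define
\[
H(\eta,v,y,z)=\mathsf G\big((v-\eta)a(z)+\eta a(y),\,z-y-\eta b(y)\big)-\mathsf G\big(va(z),\,z-y\big).
\]
This vanishes at $\eta=0$. Its derivative in $\eta$ is $\frac12(a(y)-a(z)):\nabla^2\mathsf G-b(y)\cdot\nabla\mathsf G$, evaluated at a covariance comparable to $vI$. Differentiating in $v$ amounts to applying $\frac12a(z):\nabla^2$. Since $|a(y)-a(z)|\le C|y-z|$, we obtain
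\begin{equation}\label{H}
|H|\le C\eta v^{-1/2}\mathsf g_v(z-y),\qquad|\partial_vH|\le C\eta v^{-3/2}\mathsf g_v(z-y).
\end{equation}

Let $p_t$ be the density of $\bY_t$. Telescoping $k\mapsto\E_x\mathsf G((t_n-t_k)a(z),z-\bY_{t_k})$ gives
\begin{equation}\label{para}
p_{t_n}(z)=\mathsf G\big(t_na(z),z-x\big)+\sum_{k<n}\E_xH(\eta_{k+1},t_n-t_k,\bY_{t_k},z).
\end{equation}
Set $m_0=1$ and $m_n=\sup_zp_{t_n}(z)/\mathsf g_{t_n}(z-x)$. By \eqref{H} and the convolution property of $\mathsf g$,
\[
m_n\le C+C\sum_{k<n}\eta_{k+1}(t_n-t_k)^{-1/2}m_k .
\]
For $q>0$, monotonicity gives
\[
\sum_{k<n}\eta_{k+1}(t_n-t_k)^{-1/2}e^{-q(t_n-t_k)}\le\int_0^\infty v^{-1/2}e^{-qv}\dd v=\sqrt{\pi/q}.
\]
For large $q$, induction yields $m_n\le2Ce^{qt_n}$. Any time $t$ can be added to the grid without changing $\bY_t$, so $p_t\le C_T\mathsf g_t(\cdot-x)$ for all $t\le T$. The norm of $\mathsf g_t$ in the dual of $L^{2d}$ is $Ct^{-1/4}$, which gives the first bound.

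Now let $\ut=t_n>0$ and $s=t-t_n\le\omega^2$. Subtract \eqref{para} from the same identity at time $t$, and take the dual norm. The leading terms contribute at most $Ct_n^{-1/4}\log(1+s/t_n)\le C\sqrt s\,t_n^{-3/4}$. The new term $\E_xH(s,s,\bY_{t_n},z)$ contributes at most $C\sqrt s\,t_n^{-1/4}$. By \eqref{H}, the other terms contribute at most
\[
Ct_n^{-1/4}\sum_{k<n}\eta_{k+1}\int_{t_n-t_k}^{t_n-t_k+s}v^{-3/2}\dd v
\le Ct_n^{-1/4}\int_0^\infty\big(v^{-1/2}-(v+s)^{-1/2}\big)\dd v\le C\sqrt s\,t_n^{-1/4}.\qedhere
\]
\end{proof}

Set $J(\phi)=\E_x\int_0^{\bt}(\phi(\bY_t)-\phi(\bY_{\ut}))\dd t$.

\begin{lem}[Integrals over an excursion]\label{L:int}
Uniformly in $x\in D$,
\begin{align}
\E_x\int_0^{\bt}|\phi(\bY_t)|\dd t&\le C\|\phi\|_{2d},\label{kry}\\
\E_x\int_0^{\bt}|\phi(\bY_{\ut})|\dd t&\le C\|\phi\|_{2d}+C\omega^2\sup|\phi|,\label{kry2}\\
|J(\phi)|&\le C\omega\|\phi\|_{2d}+C\omega^2\sup|\phi|.\label{Jb}
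\end{align}
\end{lem}
\begin{proof}
Choose grid times $0=s_0<s_1<\cdots$ whose gaps lie in $[1,1+\omega^2]$. By (F4), $\sum_i\PP_x(\bt>s_i)\le C$. By the Markov property, it is therefore enough to bound the contribution of one window, which we take to be $[0,s_1]$.

The times with $\ut<\omega^2$ have total length at most $2\omega^2$, and at all other times $\ut\ge t/2$. So Lemma~\ref{L:dens} gives \eqref{kry} and \eqref{kry2}. In the same way, for $t_j\le s_1$ and $y\in\R^d$,
\[
U(t_j,y)=\E\Big[\int_{t_j}^{s_1}\big(\phi(\bY_t)-\phi(\bY_{\ut})\big)\dd t\ \Big|\ \bY_{t_j}=y\Big]
\]
is bounded by the right side of \eqref{Jb}. By the strong Markov property, the contribution of the window to $J(\phi)$ is $U(0,x)-\E_xU(\bt\wedge s_1,\bY_{\bt\wedge s_1})$.
\end{proof}

\subsection{Boundary estimates}
Write $\Delta_k=\bY_{t_{k+1}}-\bY_{t_k}$.

\begin{lem}[Boundary layer]\label{L:layer}
For each $c_0>0$ there is $C$ such that, for $\omega\le R^{-2}$ and $x\in D$,
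\[
\E_x\int_0^{\bt}\one_{\{\bY_t\notin D\}}\dd t
+\E_x\sum_{t_k<\bt}|\Delta_k|^2\one_{\{|\Delta_k|\ge c_0\psi(\bY_{t_k})\}}\le C\omega^2 .
\]
\end{lem}
\begin{proof}
Take $r=R\omega$. Lemma~\ref{L:one}, optional stopping and (F4) give
\[
\E_x\int_0^{\bt}e^{-\psi(\bY_{\ut})/r}\dd t\le Cr^2\big(2\|F\|_\infty+C\E_x\bt\big)\le C\omega^2 .
\]
Given $\bY_{t_k}=y$, the $k$th term of the sum has mean at most
\[
e^{-\psi(y)/r}\,\E\big[|\Delta_k|^2e^{|\Delta_k|/(c_0r)}\big]\le C\eta_{k+1}e^{-\psi(y)/r}.
\]
If $\bY_t\notin D$, then $|\bY_t-\bY_{\ut}|\ge\psi(\bY_{\ut})/\|\nabla\psi\|_\infty$. By the same exponential bound, this has conditional probability at most $Ce^{-\psi(\bY_{\ut})/r}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:A}}
By (F4), we may assume $\omega\le R^{-2}$. Let $w$ be as in (F1). It\^o's formula holds for $w(\bY)$, by smooth approximation and \eqref{kry}. It gives
\begin{equation}\label{ito}
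\bar Af(x)-Af(x)=-\E_xw(\bY_{\bt})-J(f\one_D)+I_1+I_2,
\end{equation}
where $I_1=\E_x\int_0^{\bt}(\one_{D^c}Lw)(\bY_t)\dd t$, and $I_2$ is a finite sum of terms
\[
I(\mathsf c,\phi)=\E_x\int_0^{\bt}\big(\mathsf c(\bY_{\ut})-\mathsf c(\bY_t)\big)\phi(\bY_t)\dd t .
\]
Here $\mathsf c$ is an entry of $a/2$ or $b$, and $\phi$ is a second or first derivative of $w$.

\medskip
\emph{Step 1: the last three terms.} We show that they are $O(\omega\|f\|)$ and, for fixed $f$, $o(\omega)$ uniformly in $x$.

By H\"older's inequality, \eqref{kry} applied to $|Lw|^3$, and Lemma~\ref{L:layer}, we have $|I_1|\le C\omega^{4/3}\|f\|$.

By \eqref{Jb}, $|J(f\one_D)|\le C\omega\|f\|$. For $\phi\in\mathcal C_c^\infty$ we have $J(\phi)=O(\omega^2)$. Approximating $f\one_D$ in $L^{2d}$ by such functions and using \eqref{Jb}, we get $J(f\one_D)=o(\omega)$.

By the Cauchy--Schwarz inequality and \eqref{kry}, $|I(\mathsf c,\phi)|\le C\omega\|\phi\|_{4d}$. By density, it remains to prove $I(\mathsf c,\phi)=o(\omega)$ for $\phi\in\mathcal C_c^\infty$. For such $\phi$, replacing $\phi(\bY_t)$ by $\phi(\bY_{\ut})$ costs $O(\omega^2)$. The resulting term is at most
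\[
C\omega\,\E_x\int_0^{\bt}\Omega(\bY_{\ut})\dd t,\qquad
\Omega=\one_D\sup_{0<s\le\omega^2}s^{-1/2}|Q_s\mathsf c-\mathsf c|.
\]
The function $\Omega$ is uniformly bounded. As $\omega\to0$, it tends to $0$ wherever $\mathsf c$ is differentiable, because $G_1$ is centered. By Rademacher's theorem, $\|\Omega\|_{2d}\to0$, and \eqref{kry2} applies.

\medskip
\emph{Step 2: proof of (i).} Set $\Xi=-w(\bY_{\bt})/\omega$. The last increment $\Delta_k$ crosses $\partial D$. Hence $|w(\bY_{\bt})|\le C\|f\||\Delta_k|$ and $|\Delta_k|\ge\psi(\bY_{t_k})/\|\nabla\psi\|_\infty$. Lemma~\ref{L:layer} gives
\begin{equation}\label{UI}
\E_x|\Xi|^2\le C\|f\|^2 .
\end{equation}
Together with Step 1, this proves (i).

\medskip
\emph{Step 3: the overshoot.} Let $\chi=|\sigma^\top\nabla\psi|\,\nabla\psi\cdot\nabla w$, which is continuous with compact support. We claim that, along a flat family and locally uniformly in $x$,
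\begin{equation}\label{over}
\E_x\big[\Xi-\beta\chi(\bY_{\bt})\big]\to0 .
\end{equation}
For a standard Gaussian random walk started at $v>0$, let $\beta(v)$ be the mean of the absolute value of its first nonpositive position. By renewal theory, $\beta(v)\to\beta$ as $v\to+\infty$ \cite{S}.

Fix $M\ge1$, and let $\varsigma\le\bt$ be the first grid time at which $\psi(\bY)\le2M\omega$. For small $\omega$, we have $\varsigma>0$. If $\psi(\bY_\varsigma)<M\omega$, the preceding step has lowered $\psi$ by at least $M\omega$, and by at least half its value. By Lemma~\ref{L:layer}, this has probability at most $C/M^2$. Also $\PP_x(\varsigma>M)\le C/M^2$. By \eqref{UI}, these two events contribute $O(1/M)$ to \eqref{over}.

Outside them, we apply the Markov property at $\varsigma$. So consider schemes started at grid times $t_k\le M$ from points $y$ with $\psi(y)/\omega\in[M,2M]$. Along a subsequence, $y\to y_\infty\in\partial D$ and $\psi(y)/\omega\to v\ge M$. By flatness, for each fixed $i$,
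\[
\psi(\bY_{t_{k+i}})/\omega\to v+\mathbf n(y_\infty)\cdot\sigma(y_\infty)(G_1+\dots+G_i)
\]
almost surely, when all the schemes are built from the same Gaussian vectors. The limit is a Gaussian walk whose steps have standard deviation $s=|\sigma^\top\mathbf n|(y_\infty)$. Almost surely it becomes negative and never equals $0$. So the exit indices converge, and $\bY_{\bt}\to y_\infty$.

Since $w$ is $\mathcal C^1$ and vanishes on $\partial D$, we have $w(y')=\psi(y')(\partial_{\mathbf n}w(y_\infty)+o(1))$ as $y'\to y_\infty$. By \eqref{UI}, the expectation in \eqref{over} for these schemes tends to $\chi(y_\infty)(\beta(v/s)-\beta)$. The upper limit of the absolute value in \eqref{over} is thus at most $C/M+C\sup_{v\ge cM}|\beta(v)-\beta|$. Letting $M\to+\infty$ proves \eqref{over}.

\medskip
\emph{Step 4: the exit point.} For $\phi\in\mathcal C_c^\infty$, Taylor's formula and (i) give, uniformly in $x$,
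\[
\E_x\phi(\bY_{\bt})=\phi(x)+\bar A(L\phi)(x)+O(\omega)\to\phi(x)+A(L\phi)(x)=\E_x\phi(Y_\tau).
\]
The limit is continuous in $x$. Both properties extend to $\phi=\chi$ by uniform approximation. With \eqref{ito}, Step 1 and \eqref{over}, this proves (ii).\qed

\section{Proof of Theorem~\ref{T1}}\label{s:T1}

\subsection{The recursion at restart times}
In this subsection we assume only $\mathbf{(H_3)}$. Let $\nn_\ell$ be the index of the $\ell$th restart, which is finite by (F4). Set
\[
\Lambda_\ell=\lambda\Gamma_{\nn_\ell},\qquad S_\ell=\Lambda_\ell\hat\mu_{\nn_\ell},\qquad
\pi_\ell=\pn_{\nn_\ell},\qquad\omega_\ell=\sup_{k>\nn_\ell}\sqrt{\gamma_k}.
\]
Let $\HH_\ell=\sigma(\nn_1,\dots,\nn_\ell,X_0,\dots,X_{\nn_\ell-1})$. Given $\HH_\ell$, the next excursion is an Euler scheme with initial law $\pi_\ell$ and steps $(\gamma_{\nn_\ell+k})_{k\ge1}$. Let $\bar A_\ell$ be the corresponding operator. The increment $S_{\ell+1}-S_\ell$ is $\lambda$ times the sum of $\delta_\dagger$ and the occupation measure of this excursion. Therefore
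\begin{equation}\label{rec}
S_{\ell+1}=S_\ell+\pi_\ell K+r_\ell+\xi_{\ell+1},\qquad r_\ell(f)=\lambda\pi_\ell(\bar A_\ell f-Af),
\end{equation}
where the random measure $\xi_{\ell+1}$ has conditional mean $0$ given $\HH_\ell$. By Proposition~\ref{P:A}(i) and (F4),
\begin{equation}\label{bounds}
\|r_\ell\|\le C\omega_\ell,\qquad\E\big[\|\xi_{\ell+1}\|^p\,\big|\,\HH_\ell\big]\le C_p,\qquad
\Lambda_{\ell+1}-\Lambda_\ell=O(\log\ell)\ \text{ a.s.}
\end{equation}

Let $(g_i)_{i\ge0}$ be a sequence in $\mathcal B$, and let $\eps>0$. Almost surely, for all $i$ and all $\ell<\ell'$,
\begin{equation}\label{incr}
\Big|\sum_{j=\ell}^{\ell'-1}\xi_{j+1}(g_i)\Big|\le C(i+1)\|g_i\|\,(\ell')^{\eps}\sqrt{\ell'-\ell}.
\end{equation}
Indeed, by Burkholder's inequality, the ratio of the two sides (without $C$) has $p$th moment at most $C_p(i+1)^{-p}(\ell')^{-\eps p}$. For large $p$, this is summable over $(i,\ell,\ell')$.

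\subsection{Identification of the limit}
Assume $\mathbf{(H_4)}$ as well. Since $Kf$ is Lipschitz on $D$ and vanishes at $\dagger$, \eqref{rec}--\eqref{incr} give, almost surely,
\begin{equation}\label{lln}
S_\ell(f)=\sum_{j<\ell}\frac{S_j(Kf)}{\Lambda_j}+o(\ell).
\end{equation}
By Proposition~\ref{P:tight}, $S_j(h)\ge c\Lambda_j$ for large $j$. Taking $f=h$ in \eqref{lln}, we get
\[
S_\ell(h)\sim\sum_{j<\ell}\frac{S_j(h)}{\Lambda_j}\ge c\ell .
\]
Let $\mathsf e(f)=\limsup_\ell|S_\ell(f)|/S_\ell(h)$. The last two displays show that $\mathsf e(f)\le\mathsf e(Kf)$. For centered $f$, iteration and (F2) give
\[
\mathsf e(f)\le\mathsf e(K^if)\le\|K^if\|/c\to0\qquad(i\to+\infty).
\]
As $S_\ell(h)\le\|h\|\Lambda_\ell$, we conclude that $\hat\mu_{\nn_\ell}(f)\to0$. Finally, $\Lambda_\ell\ge c\ell$ and $\Lambda_{\ell+1}-\Lambda_\ell=O(\log\ell)$, so $\hat\mu_n(f)\to0$ along all indices.\qed

\medskip
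In particular, $\Lambda_\ell\sim\ell$. Using countably many Lipschitz functions, we also see that $\pi_\ell\to\ms$ weakly, almost surely.

\begin{lem}[Limiting variance and bias]\label{L:coef}
Assume $\mathbf{(H_3)}$ and $\mathbf{(H_4)}$. Almost surely, uniformly for $g$ in compact subsets of $\mathcal B$,
\[
\E\big[|\xi_{\ell+1}(g)|^2\,\big|\,\HH_\ell\big]\to\lambda\Sigma(g),\qquad r_\ell(g)/\omega_\ell\to\bb(g).
\]
The second limit is taken along any subsequence for which the sequences $(\gamma_{\nn_\ell+k})_{k\ge1}$ form a flat family. Moreover, $\Sigma(g)>0$ unless $g=0$ a.e.\ in $D$.
\end{lem}
\begin{proof}
The second limit follows from Proposition~\ref{P:A} and the weak convergence of $\pi_\ell$. For the first, we may take $g$ real. Expand the square, and use the Markov property and Proposition~\ref{P:A}(i) twice:
\[
\E_x\Big(\int_0^{\bt}g(\bY_{\ut})\dd t\Big)^2=2\bar A(gAg)(x)+O(\omega)=2A(gAg)(x)+O(\omega).
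\]
The function $2A(gAg)(x)=\E_x(\int_0^\tau g(Y_t)\dd t)^2$ is continuous, and so is $Ag$. We may thus integrate against $\pi_\ell$ and pass to the limit. Uniformity follows from the equicontinuity given by \eqref{bounds}.

If $\Sigma(g)=0$, then $Ag$ is $\ms$-a.e.\ constant. It is continuous and vanishes on $\partial D$, so it is zero. Hence $g=-LAg=0$ a.e.
\end{proof}

Under \eqref{steps} with $\rho<1$, the whole family is flat. Moreover $\omega_\ell\sim\omega_\star\ell^{-\vartheta}$ almost surely, where the constant $\omega_\star$ is defined by $\omega_\star(\lambda\Gamma_n)^{-\vartheta}\sim\sqrt{\gamma_n}$. When $\rho=1$, we only use that $\omega_\ell=O(\ell^{-1})$.

\section{Proof of Theorem~\ref{T2}}\label{s:T2}

\subsection{An almost sure bound}
Set $r'_\ell=(\pi_\ell-\mu_{\nn_\ell})K$. By (F1), $\|r'_\ell\|\le C\mathcal W_1(\pi_\ell,\mu_{\nn_\ell})$. Thus \eqref{rec} becomes
\begin{equation}\label{rec2}
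S_{\ell+1}=S_\ell+\frac{S_\ell K}{\Lambda_\ell}+r_\ell+r'_\ell+\xi_{\ell+1},\qquad
\|r_\ell\|=O(\ell^{\nu-1}),\quad\|r'_\ell\|=O(\ell^{\nu-1-\eps'}).
\end{equation}
The measures $S_\ell K/\Lambda_\ell$, $r_\ell$ and $r'_\ell$ are also bounded by a deterministic constant.

\begin{lem}[Polynomial bound]\label{L:apriori}
Let $f$ be centered, $\alpha_0>\alpha(f)\vee0$ and $\alpha_1>\alpha_0\vee\nu$. Almost surely,
\[
\sup_{u\ge0}e^{-\alpha_0u}|S_\ell(e^{uK}f)|=O(\ell^{\alpha_1}).
\]
\end{lem}
\begin{proof}
We may take $f$ real. On signed measures, consider the Hilbert seminorm
\[
|S|^2=\sum_{g\in\{f,Kf\}}\int_0^\infty e^{-2\alpha_0u}S(e^{uK}g)^2\dd u\le C\|S\|^2 .
\]
Since $\partial_uS(e^{uK}g)=(SK)(e^{uK}g)$, integration by parts gives $\langle S,SK\rangle\le\alpha_0|S|^2$. The embedding $H^1(\R_+)\subset L^\infty$ gives $\sup_ue^{-\alpha_0u}|S(e^{uK}f)|\le C|S|$.

Expand the square in \eqref{rec2} and apply Young's inequality to $\langle S_\ell,r_\ell+r_\ell'\rangle$:
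\[
\E\big[|S_{\ell+1}|^2\,\big|\,\HH_\ell\big]\le\Big(1+\frac{2\alpha_0}{\Lambda_\ell}+\frac{\alpha_1-\alpha_0}{\ell}\Big)|S_\ell|^2+C\big(1+\ell\|r_\ell+r'_\ell\|^2\big).
\]
Put $V_\ell=\ell^{-2\alpha_1}|S_\ell|^2$. Then $\E[V_{\ell+1}|\HH_\ell]\le(1+a_\ell)V_\ell+b_\ell$, with $a_\ell,b_\ell$ adapted and nonnegative. Since $\Lambda_\ell\sim\ell$, we can take $a_\ell=0$ for large $\ell$, almost surely. Also $b_\ell=O(\ell^{2\nu-1-2\alpha_1})$. The Robbins--Siegmund theorem \cite{RS} states that $V_\ell$ converges almost surely on $\{\sum(a_\ell+b_\ell)<\infty\}$, and this event has probability one.
\end{proof}

For $f=\one_\dagger-\lambda\one_D$, we have $S_\ell(f)=\lambda(\ell-\Lambda_\ell)$. Hence there is a deterministic $\eps_0>0$ such that
\begin{equation}\label{clock}
\Lambda_\ell=\ell+O(\ell^{1-\eps_0})\quad\text{almost surely.}
\end{equation}

\subsection{Linear representation}
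Write \eqref{rec2} as $S_{j+1}=S_j(1+1/j)^K+\xi_{j+1}+r_j+q_j$, where
\[
q_j=\Big(\frac1{\Lambda_j}-\frac1j\Big)S_jK+r'_j+S_j\Big(I+\frac Kj-\Big(1+\frac1j\Big)^K\Big).
\]
With $f_{j,\ell}=(\ell/(j+1))^Kf$, iteration gives
\begin{equation}\label{repr}
S_\ell(f)=S_1(\ell^Kf)+\sum_{j=1}^{\ell-1}(\xi_{j+1}+r_j+q_j)(f_{j,\ell}).
\end{equation}
The last term of $q_j$ has norm $O(1/j)$. Let $\eps_1=\min(\eps_0/2,\eps',1/4)$. By \eqref{clock} and Lemma~\ref{L:apriori}, for centered $g$ and $\alpha_0>\alpha(g)\vee0$, almost surely,
\begin{equation}\label{q}
|q_j(e^{uK}g)|\le Ce^{\alpha_0u}j^{(\alpha_0\vee\nu)-1-\eps_1},\qquad u\ge0,\ j\ge1 .
\end{equation}

If $\alpha\ge\nu$, let $\mathcal V$ be the sum of the generalized eigenspaces of $K$ for the eigenvalues of real part $\alpha$. It is finite-dimensional and consists of centered functions. Write $f=f'+f''$, with $f'\in\mathcal V$ and $\alpha(f'')<\alpha$. Applying \eqref{q} to a basis of $\mathcal V$, we get
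\begin{equation}\label{qV}
|q_j(g)|\le Cj^{\alpha-1-\eps_1/2}\|g\|,\qquad g\in\mathcal V .
\end{equation}

\subsection{Cases (i) and (ii)}
Set $\mathsf M_\ell=\sum_{j<\ell}\xi_{j+1}(f_{j,\ell})$ and $\mathsf R_\ell=\sum_{j<\ell}r_j(f_{j,\ell})$. In case (i), fix $\alpha_0\in(\alpha\vee0,\nu)$. By \eqref{repr} and \eqref{q},
\[
S_\ell(f)=\mathsf M_\ell+\mathsf R_\ell+o(\ell^\nu)\quad\text{almost surely.}
\]
In case (ii), apply this to $f''$. For $f'$, use \eqref{qV} and $\|e^{uK}f'\|\le C(1+u)^me^{\nu u}$. We obtain the same identity with remainder $O(\ell^\nu\log^m\ell)$.

\medskip
\emph{Step 1: return to the index $n$.} Let $\ell_n=\lfloor\lambda\Gamma_n\rfloor$. By \eqref{bounds} and \eqref{clock},
\[
\lambda\Gamma_n\Err_n(f)=S_{N_n}(f)+O(\log\ell_n),\qquad N_n=\ell_n+O(\ell_n^{1-\eps_0}).
\]
By Lemma~\ref{L:apriori}, the conditional mean of $S_{j+1}(f)-S_j(f)$ is $O(j^{\nu-1+\eps_0/2})$. With \eqref{incr}, this gives $S_{N_n}(f)-S_{\ell_n}(f)=o(\ell_n^\nu)$. It is thus enough to study $\mathsf M_\ell+\mathsf R_\ell$ along the deterministic sequence $\ell_n$.

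\medskip
\emph{Step 2: the martingale.} We use the martingale central limit theorem \cite[Corollary~3.1]{HH}. It states that a normalized martingale array converges to a Gaussian law if its conditional variances sum to a constant in the limit, in probability, and a Lyapunov condition holds. The convergence remains valid under conditioning on any fixed event of positive probability.

In case (i) with $\rho\ge1/2$, we have $\|f_{j,\ell}\|\le C(\ell/j)^{\alpha_0}$ and $\alpha_0<1/2$. Lemma~\ref{L:coef} and dominated convergence give
\[
\frac1\ell\sum_{j<\ell}\E\big[\xi_{j+1}(f_{j,\ell})^2\,\big|\,\HH_j\big]\to\lambda\int_0^1\Sigma(x^{-K}f)\dd x=\lambda\mathsf v .
\]
Lyapunov's condition holds for any $p>2$ with $p\alpha_0<1$. So $\mathsf M_\ell/\sqrt\ell\Rightarrow\Nor(0,\lambda\mathsf v)$. The positivity of $\mathsf v$ follows from Lemma~\ref{L:coef}.

In case (i) with $\rho<1/2$, take $\alpha_0>1/2$. By Burkholder's inequality, every $L^p$ norm of $\mathsf M_\ell$ is $O(\ell^{\alpha_0})$. By the Borel--Cantelli lemma, $\mathsf M_\ell=o(\ell^\nu)$ almost surely.

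In case (ii), we insert \eqref{jordan} with $u_j=\log(\ell/(j+1))$. For $k\ge0$ and $y\in\R$, comparison with an integral gives
\begin{equation}\label{osc}
\frac1{\log^{k+1}\ell}\sum_{j<\ell}\frac{u_j^ke^{iyu_j}}{j+1}\to\frac{\one_{\{y=0\}}}{k+1}.
\end{equation}
If $\rho>1/2$, the cross terms therefore vanish, and the conditional variances sum to
\[
\big(1+o(1)\big)\,\frac{\lambda\,\ell\log^{2m+1}\ell}{2m+1}\sum_{z\in Z}\Sigma(\varphi_z).
\]
The fourth moments sum to $O(\ell^2\log^{4m}\ell)$, so the central limit theorem applies. If $\rho\le1/2$, we only need that $\mathsf M_\ell$ has $L^2$ norm $O(\ell^\nu\log^{m+1/2}\ell)$.

\medskip
\emph{Step 3: the bias.} If $\rho>1/2$, then $\|r_j\|=O(j^{-1/2-c})$. So $\mathsf R_\ell=o(\sqrt\ell)$ in case (i), and $\mathsf R_\ell=O(\sqrt\ell\log^m\ell)$ in case (ii).

If $\rho\le1/2$, then $\nu=1-\vartheta$ and $r_j(g)=\omega_\star j^{\nu-1}(\bb(g)+o(1))$, uniformly on compact sets. In case (i), almost surely,
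\[
\frac{\mathsf R_\ell}{\omega_\star\ell^\nu}\to\int_0^1x^{\nu-1}\bb(x^{-K}f)\dd x=\mathsf B .
\]
In case (ii), \eqref{jordan} and \eqref{osc} give $\mathsf R_\ell/(\omega_\star\ell^\nu\log^{m+1}\ell)\to\bb(\varphi_\nu)/(m+1)$.

Finally, $\omega_\star\ell_n^{\nu-1}\sim\sqrt{\gamma_n}$ for $\rho\le1/2$, and $\gamma_n\Gamma_n\to2\gamma^2$ for $\rho=1/2$. Dividing by $\lambda\Gamma_n$ proves (i) and (ii).

\subsection{Case (iii)}
By Lemma~\ref{L:apriori}, $S_\ell(f'')=o(\ell^\alpha)$. For $g\in\mathcal V$, \eqref{repr} reads
\[
S_\ell(\ell^{-K}g)=S_1(g)+\sum_{j<\ell}(\xi_{j+1}+r_j+q_j)\big((j+1)^{-K}g\big).
\]
Here $\|j^{-K}g\|=O(j^{-\alpha+\eps})$ for every $\eps>0$. Since $\alpha>\nu\ge1/2$, the martingale part is bounded in $L^2$. The other parts converge absolutely, by \eqref{rec2} and \eqref{qV}. So the linear forms $S_\ell\ell^{-K}$ converge almost surely on $\mathcal V$ to a linear form $W$. By \eqref{jordan},
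\[
S_\ell(f')=(S_\ell\ell^{-K})(\ell^Kf')=\log^m\ell\,\Big(\sum_{z\in Z}\ell^zW(\varphi_z)+o(\ell^\alpha)\Big).
\]
Taking $\ell=N_n\sim\lambda\Gamma_n$ gives the expansion, with $W_z=\lambda^{z-1}W(\varphi_z)$. The next lemma completes the proof of Theorem~\ref{T2}.

\begin{lem}[Nondegeneracy]\label{L:nondeg}
Let $\pn_n=\mu_n$ and $K\varphi=z\varphi\ne0$, with $\alpha=\Re z\in(\nu,1)$. Then $W(\varphi)=\lim_\ell\ell^{-z}S_\ell(\varphi)$ is nonzero with positive probability.
\end{lem}
\begin{proof}
Let $P_\ell(y)=\prod_{j<\ell}(1+y/\Lambda_j)$. For $(y,\phi)=(1,h)$ and for $(y,\phi)=(z,\varphi)$, \eqref{rec2} gives
\begin{equation}\label{prod}
\frac{S_\ell(\phi)}{P_\ell(y)}=S_1(\phi)+\sum_{j<\ell}\frac{(\xi_{j+1}+r_j)(\phi)}{P_{j+1}(y)}.
\end{equation}
By \eqref{clock}, $\ell^{-z}P_\ell(z)$ has a nonzero limit. It suffices to show that $S_\ell(\varphi)/P_\ell(z)$ stays away from $0$ with positive probability.

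Choose a closed ball in $D$ on which $|\varphi-\varphi(x_1)|\le|\varphi(x_1)|/2$, where $\varphi(x_1)\ne0$. We condition on the event that $\nn_1=n$ and that $X_1,\dots,X_{n-1}$ lie in this ball. It has positive probability. Put $x=\lambda\Gamma_n$. For large $n$, both $S_1(h)$ and $|S_1(\varphi)|$ lie in $[c_0x,Cx]$. All constants below are deterministic and independent of $n$.

By Proposition~\ref{P:tight}, with conditional probability tending to $1$ as $n\to+\infty$,
\begin{equation}\label{good}
S_\ell(h)\ge c_1\Lambda_\ell\quad\text{for all }\ell\ge1 .
\end{equation}
Let $\varsigma$ be the first $\ell$ at which the inequality in \eqref{good} fails or $S_\ell(h)/P_\ell(1)\notin[S_1(h)/2,2S_1(h)]$. For $j<\varsigma$,
\[
P_{j+1}(1)-P_j(1)=\frac{P_j(1)}{\Lambda_j}\ge\frac{c_1P_j(1)}{S_j(h)}\ge\frac cx .
\]
Hence, for $j<\varsigma$,
\[
|P_{j+1}(y)|\ge P_{j+1}(1)^{\Re y}\ge c(1+j/x)^\alpha,\qquad\Lambda_j\ge cS_j(h)\ge c(x+j).
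\]
The second bound implies $\|r_j\|\le C(x+j)^{\nu-1}$.

Stop both sums \eqref{prod} at $\varsigma$. Their drift parts are at most $C\sum_j(x+j)^{\nu-1}(1+j/x)^{-\alpha}\le Cx^\nu$. Their martingale parts have variance at most $C\sum_j(1+j/x)^{-2\alpha}\le Cx$. By Doob's inequality, both stopped sums stay below $c_0x/2$ in modulus, with probability tending to $1$. When this and \eqref{good} hold, $\varsigma=\infty$, and $|S_\ell(\varphi)/P_\ell(z)|\ge c_0x/2$ for all $\ell$.
\end{proof}

\section{Proof of Theorems~\ref{T3} and~\ref{T4}}\label{s:T34}

We set $\bb_0=\lambda\beta\,\E_{\ms}|\sigma^\top\mathbf n(Y_\tau)|>0$, where $\sigma$ is evaluated at $Y_\tau$.

\subsection{Proof of Theorem~\ref{T3}(i)}
We have $\Gamma_n^{(\alpha^\star\vee\nu)-1}\asymp n^{-e(\rho)}$, so the upper bound follows from Lemma~\ref{L:apriori}. If $\alpha^\star>\nu$, apply Lemma~\ref{L:nondeg} to an eigenvalue of real part $\alpha^\star$. Then one of $\Re\varphi$ and $\Im\varphi$ gives the lower bound.

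Suppose now that $\alpha^\star\le\nu$. Let $w_r=r\tanh(\psi/r)$, and let $g_r=-Lw_r$ on $D$. Then $Ag_r=w_r$, so $\bb(g_r)=\bb_0$ and $\|Kg_r\|\le\lambda r$. Let $\Pi$ be the spectral projection of $K$ for the eigenvalues with $\Re z\ge\nu$, which include $1$. Since $K$ is invertible on the range of $\Pi$, we have $\|\Pi g_r\|\le C\|Kg_r\|=O(r)$.

For small $r$, the function $g=g_r-\Pi g_r$ is thus real and centered, with $\alpha(g)<\nu$ and $\bb(g)\ne0$. It is continuous on $D$ and zero at $\dagger$. For $f=(\nu-K)g$, we get $\mathsf B=\bb(g)\ne0$. In particular $f$ does not vanish a.e., so $\mathsf v>0$ when $\rho\ge1/2$. Theorem~\ref{T2}(i) gives the lower bound.\qed

\subsection{Proof of Theorem~\ref{T3}(ii)}
Take $f_1=g=-L\psi$ and $f_2=\psi$ on $D$. Then $Ag=\psi$, $\bb(g)=\bb_0$ and $\ms(g)=\lambda\ms(\psi)$. By \eqref{rec},
\begin{equation}\label{bal}
S_\ell(g)-\lambda\sum_{j<\ell}\pi_j(\psi)=S_1(g)+\sum_{j<\ell}r_j(g)+\sum_{j<\ell}\xi_{j+1}(g).
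\end{equation}
We work on the event that the upper limit in the statement is finite.

\medskip
\emph{Step 1: the left side.} On this event, the left side of \eqref{bal} is $O(\sum_{j\le\ell}\nn_j^{-1/4})$. Let $i=\lceil j/2\rceil$. Since $\Lambda_j\sim j$, for large $j$ we have $\nn_j\ge(\Gamma_{\nn_j}-\Gamma_{\nn_i})/\omega_i^2\ge cj/\omega_i^2$. By Young's inequality, $\nn_j^{-1/4}\le\eps\omega_i+C_\eps j^{-1/2}$. So, for every $\eps>0$, the left side is at most $\eps\sum_{j<\ell}\omega_j+O(\sqrt\ell)$.

\medskip
\emph{Step 2: the bias.} For $M\ge1$, let $\omega'_j$ be the least value of $\sqrt{\gamma_{k+1}}$ over the indices $k\ge\nn_j$ with $\Gamma_k\le\Gamma_{\nn_j}+M$. There is a random $M$ such that $r_j(g)\ge\bb_0\omega_j/2$ whenever $j\ge M$ and $\omega'_j\ge(1-1/M)\omega_j$. Otherwise we could extract a flat family contradicting Lemma~\ref{L:coef}. If instead $\omega'_j<(1-1/M)\omega_j$, then $\omega_j\le M(\omega_j-\omega'_j)$. With \eqref{bounds}, we get in both cases
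\[
r_j(g)\ge\bb_0\omega_j/2-C(\omega_j-\omega'_j),\qquad j\ge M .
\]

Let $k=\lceil\sqrt\ell\rceil$. Apply \eqref{rec} and \eqref{incr} to $\one_D$, noting that $\pi_j(K\one_D)\to1$. For large $\ell$, we obtain $\Lambda_{j+k}-\Lambda_j\ge k/2$ for all $j\le\ell$. Since the steps are nonincreasing, $\omega'_j\ge\omega_{j+k}$. By telescoping, $\sum_{j<\ell}(\omega_j-\omega'_j)\le k\omega_1$. Therefore
\[
\sum_{j<\ell}r_j(g)\ge\frac{\bb_0}2\sum_{j<\ell}\omega_j-O(\sqrt\ell).
\]

\medskip
\emph{Step 3: conclusion.} By Steps 1 and 2, the sequence $\ell^{-1/2}\sum_{j<\ell}\xi_{j+1}(g)$ is bounded above on our event. But it converges in law to $\Nor(0,\lambda\Sigma(g))$, also under conditioning on any event of positive probability, and $\Sigma(g)>0$. So, for each constant, the event that the sequence never exceeds this constant has probability zero.\qed

\subsection{Proof of Theorem~\ref{T4}}
Let $\Theta_m=\lambda\sum_{k\in\mathcal I_m}\gamma_{k+1}=3\lambda m^2+O(m)$, and let $N^{(m)}$ be the number of $j$ with $\nn_j\in\mathcal I_m$. Fix $\eps\in(0,1/4)$, and set $e_m=m^{-1+\eps}+m^{-3\vartheta}$. All estimates below hold almost surely.

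\medskip
\emph{Step 1: one block.} Proposition~\ref{P:tight} and the Borel--Cantelli lemma give $\liminf_m\varpi_m(h)>0$. The indices $j$ with $\nn_j\in\mathcal I_m$ satisfy $j\le\nn_j$, so they are bounded by a power of $m$. By \eqref{bounds}, the excursions which straddle the ends of the block have length $O(\log m)$.

Let $(g_i)$ be a sequence of bounded measurable functions on $D$. Summing \eqref{rec} over these $j$ and using \eqref{incr}, we get, uniformly in $i$,
\[
\Theta_m\varpi_m(g_i)=N^{(m)}\varpi_{m-1}(Kg_i)
+O\Big((i+1)\|g_i\|\big(m^\eps(1+\sqrt{N^{(m)}})+N^{(m)}m^{-3\vartheta}\big)\Big).
\]
For the function $h$, this implies $N^{(m)}\asymp m^2$. Hence
\begin{equation}\label{power}
\frac{\Theta_m}{N^{(m)}}\varpi_m(g_i)=\varpi_{m-1}(Kg_i)+O\big((i+1)\|g_i\|e_m\big).
\end{equation}

\medskip
\emph{Step 2: power iteration.} Let $\phi$ be centered, with $\phi(\dagger)=0$. Divide \eqref{power} for $g_i=K^i\phi$ by \eqref{power} for $h$, and use (F2):
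\[
\frac{\varpi_m(K^i\phi)}{\varpi_m(h)}=\frac{\varpi_{m-1}(K^{i+1}\phi)}{\varpi_{m-1}(h)}+O\big((i+1)\varrho^ie_m\big).
\]
Iterating $\lfloor m/2\rfloor$ times yields
\begin{equation}\label{blockrate}
\varpi_m(\phi)=O(e_m).
\end{equation}
Thus $\pn_n(\phi)\to0$. Since the current block has relative weight $O(1/m)$ in $\mu_n$, also $\mu_n(\phi)\to0$. This proves $\mathbf{(H_4)}$, so Lemma~\ref{L:coef} is available. Applying \eqref{power} to $\one_D$, and \eqref{blockrate} to $K\one_D-\one_D$, we get
\begin{equation}\label{count}
N^{(m)}=\Theta_m+O(m^2e_m).
\end{equation}

\medskip
\emph{Step 3: averaging.} Let $g=\sum_{i\ge0}K^if$ and $\phi=Kg$. Then $f=g-\phi$, the function $\phi$ is centered, and $\phi(\dagger)=0$. Summing \eqref{rec} for $g$ gives
\[
S_\ell(f)=S_1(g)+\sum_{j<\ell}(\xi_{j+1}+r_j)(g)+\Big(\sum_{j<\ell}\pi_j(\phi)-S_\ell(\phi)\Big).
\]
Let $M$ be such that $\nn_\ell\in\mathcal I_M$, so that $M^3\asymp\ell$. By \eqref{rec}, \eqref{incr} and \eqref{blockrate}, the incomplete block $\mathcal I_M$ contributes $O(M^2e_M)$ to each term in the last bracket. By \eqref{blockrate} and \eqref{count}, this bracket therefore equals
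\[
\sum_{m<M}\big(N^{(m+1)}-\Theta_m\big)\varpi_m(\phi)+O(M^2e_M)
=O\Big(\sum_{m\le M}m^2e_m^2+M^2e_M\Big).
\]
This is $O(M^{1+2\eps}+M^{3-6\vartheta}+M^{2-3\vartheta})$, which is $o(\ell^\nu)$.

Summing \eqref{count} shows that $N_n=\ell_n+O(\ell_n^{1-c})$, where $\ell_n=\lfloor\lambda\Gamma_n\rfloor$. By \eqref{bounds} and \eqref{incr},
\[
\lambda\Gamma_n\Err_n(f)=\sum_{j<\ell_n}\xi_{j+1}(g)+\sum_{j<\ell_n}r_j(g)+o(\ell_n^\nu).
\]
By Lemma~\ref{L:coef}, the first sum divided by $\sqrt{\ell_n}$ converges in law to $\Nor(0,\lambda\Sigma(g))$. By \eqref{incr}, it is $o(\ell_n^\nu)$ when $\rho<1/2$. The second sum is $o(\sqrt{\ell_n})$ when $\rho>1/2$, and it equals $\ell_n\sqrt{\gamma_n}\,(\bb(g)/\nu+o(1))$ when $\rho\le1/2$. This proves \eqref{limits}. The last assertion follows because $\Gamma_n\sim2\gamma\sqrt n$ when $\rho=1/2$.\qed

\end{document}
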